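\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cl}[1]{\mathcal{#1}}
\newcommand{\fk}[1]{\mathfrak{#1}}
\newcommand{\cplx}[2]{\Omega_{#1}^\bullet(#2)}
\newcommand{\rra}{\rightrightarrows}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\inter}{int}
\DeclareMathOperator*{\colim}{colim}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{property}{Property}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\begin{abstract}
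Pulling back by the quotient map embeds the diffeological de Rham complex of the leaf space of a singular foliation in the complex of basic forms. We prove that this embedding is an isomorphism for every singular foliation. The same holds for every second-countable Lie groupoid and, more generally, for the quotient defined by any two smooth maps between second-countable manifolds. We also identify the de Rham complex of every subspace of a leaf or orbit space, and deduce that symplectic quotients by second-countable Lie groups always carry a reduced $2$-form. The statement for groupoids can fail without second countability, even if all source-fibers are countable.
\end{abstract}

\title{Basic forms descend to the leaf space of every singular foliation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $M$ be a Hausdorff, second-countable manifold. A singular foliation $\cl F$ divides $M$ into connected, weakly-embedded submanifolds, its leaves, in such a way that every vector tangent to a leaf extends to a vector field tangent to all the leaves. The leaves need not have the same dimension. A form $\alpha$ on $M$ is basic if
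\begin{equation}\label{eq:basic}
  \iota_X\alpha = 0 \quad\text{and}\quad \cl L_X\alpha = 0
\end{equation}
for each vector field $X$ tangent to the leaves, and we write $\cplx{b}{M,\cl F}$ for the complex of basic forms. The leaf space $M/\cl F$ has a de Rham complex of its own, defined by its quotient diffeology, and the quotient map $\pi$ pulls this complex back injectively into the basic one. Miyamoto \cite{M} asked which singular foliations have the following property.

\begin{property}[P]
The map $\pi^*:\cplx{}{M/\cl F}\to\cplx{b}{M,\cl F}$ is an isomorphism.
\end{property}

The property also makes sense for a Lie groupoid $\cl G\rra M$, where one uses the orbit space and calls $\alpha$ basic if $s^*\alpha=t^*\alpha$. Our results are these.
\begin{enumerate}[label=(\Alph*)]
\item\label{item:A} Every singular foliation has property (P) (Theorem \ref{thm:foliation}).
\item\label{item:B} Every Lie groupoid of countable type (Definition \ref{def:countable}) has property (P) (Theorem \ref{thm:groupoid}). This includes all second-countable groupoids, all source-connected groupoids, and all actions of Lie groups with countably many components.
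\item\label{item:C} Let $s,t:W\to M$ be arbitrary smooth maps from a second-countable manifold. A form $\alpha$ descends to the quotient of $M$ by the relations $s(w)\sim t(w)$ if and only if $s^*\alpha=t^*\alpha$ (Theorem \ref{thm:correspondence}).
\item\label{item:D} In \ref{item:A} and \ref{item:B}, one may replace $M$ by any union $S$ of leaves or orbits, and forms on $M$ by diffeological forms on $S$ (Theorem \ref{thm:subspace}).
\end{enumerate}

Item \ref{item:A} was known in special cases. Hector, Mac\'ias-Virg\'os, and Sanmart\'in-Carb\'on \cite{HMS} proved it for regular foliations. The main theorem of \cite{M} proves it when, for each $k$, the union of the $k$-dimensional leaves is a diffeological submanifold. That paper also shows that the $0$-dimensional leaves may be ignored. Its proof applies the regular case one dimension at a time, and so needs these unions to be manifolds. We assume nothing about them.

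Item \ref{item:B} has a parallel history. Watts \cite{W12} treated actions of compact groups. Karshon and Watts \cite{KW} treated actions whose identity component acts properly, and expected the conclusion to hold more generally. Watts \cite{W13} then handled proper groupoids, and Miyamoto \cite{M} handled source-connected linearizable groupoids, and \'etale groupoids with countably generated pseudogroup. The most recent result we know is that of Lin \cite{L}, for locally free actions of a Lie group that is second-countable or satisfies a subduction condition. By Proposition \ref{prop:countable}, item \ref{item:B} contains these results, with no need for properness, linearizability, or local freeness.

Some countability is necessary in \ref{item:B}. As Lin observes, (P) fails for the discrete group $\RR$ acting on the line by translations. One might hope that it is enough for each orbit, or each source-fiber, to be second-countable. Example \ref{ex:fibers} shows that it is not. Example \ref{ex:base} shows that the standing assumption that $M$ is second-countable cannot be removed from \ref{item:A}.

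Item \ref{item:D} applies to symplectic reduction. Barbieri, Watts, and Ziegler \cite{BWZ} posed the problem of whether the diffeological quotient of the zero level of a moment map always carries a reduced $2$-form. They solved it for proper actions, for locally free actions of connected groups, and for what they call strict actions. Corollary \ref{cor:reduction} gives a positive answer for every Lie group with countably many components.

All of these problems ask us to compare $P^*\alpha$ and $Q^*\alpha$ for two smooth maps $P,Q:U\to M$ with $\pi\circ P=\pi\circ Q$. The difficulty is that the arrow from $P(r)$ to $Q(r)$ cannot always be chosen to depend smoothly on $r$. We have two ways around this. The first applies Sard's theorem to the singular set of all possible choices, and shows that for almost every $r$ a choice can be made to first order. This proves \ref{item:C}, and from it \ref{item:A} and \ref{item:B}. The second shows that, for foliations and groupoids, a smooth choice exists on a dense open subset of $U$ (Theorem \ref{thm:lifting}). This proves \ref{item:D}, and gives another proof of \ref{item:A} and \ref{item:B}. Its last step is the Baire category argument used for pseudogroups in \cite[Lemma 3.3]{HMS} and in \cite{M}. What is new is the preceding step, which covers the equivalence relation by countably many submanifolds of $M\times M$, however singular the leaves may be.

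Sections \ref{sec:diffeology}, \ref{sec:foliations}, and \ref{sec:groupoids} collect what we need about diffeology, singular foliations, and Lie groupoids. The main results are proved in Section \ref{sec:basic}. Appendix \ref{sec:sard} proves the version of Sard's theorem that we use, and Appendix \ref{sec:examples} contains the counterexamples.

\section{Diffeology}\label{sec:diffeology}

We follow \cite{IZ}. Smooth means $C^\infty$, and the components of a manifold may have different dimensions. Except in Example \ref{ex:base}, the manifold called $M$ is Hausdorff and second-countable. Other manifolds are assumed to be so only when we say it.

\begin{definition}
A \emph{diffeology} on a set $X$ is a collection of maps from open subsets of Cartesian spaces to $X$, called \emph{plots}. It must contain the constant maps, be closed under precomposition with smooth maps, and contain every map that is locally a plot. A map of diffeological spaces is \emph{smooth} if it takes plots to plots.
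\end{definition}

The plots of a manifold are the usual smooth maps. The plots of a subset $S\subseteq X$ are the plots of $X$ with values in $S$, and the plots of a product are the pairs of plots. If $\pi:X\to X/{\sim}$ is a quotient map, the plots of $X/{\sim}$ are the maps that are locally of the form $\pi\circ P$ for a plot $P$ of $X$. When $S$ is a union of equivalence classes, the quotient diffeology that $\pi(S)$ gets from $S$ equals the subset diffeology that it gets from $X/{\sim}$.

\begin{definition}
A \emph{$k$-form} $\alpha$ on $X$ gives, for each plot $P:U\to X$, an ordinary $k$-form $P^*\alpha$ on $U$, subject to $(P\circ F)^*\alpha=F^*(P^*\alpha)$ for smooth maps $F$ into $U$.
\end{definition}

Differentials, wedge products, and pullbacks are defined plot by plot. This gives the de Rham complex $\cplx{}{X}$, which is the usual one when $X$ is a manifold. We write $\alpha|_S$ for the pullback of $\alpha$ to a subset $S$.

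\begin{proposition}[{\cite[Articles 6.38 and 6.39]{IZ}}]\label{prop:criterion}
For any quotient $\pi:X\to X/{\sim}$, the map $\pi^*:\cplx{}{X/{\sim}}\to\cplx{}{X}$ is injective. A form $\alpha$ lies in its image if and only if $P^*\alpha=Q^*\alpha$ for all plots $P,Q:U\to X$ with $\pi\circ P=\pi\circ Q$.
\end{proposition}

We say that such a form \emph{descends}.

\section{Singular Foliations}\label{sec:foliations}

An injectively immersed submanifold $L\subseteq M$ is \emph{weakly-embedded} if every smooth map into $M$ with values in $L$ is smooth as a map into $L$.

\begin{definition}
A \emph{singular foliation} $\cl F$ of $M$ is a partition into connected, weakly-embedded submanifolds, called \emph{leaves}, such that each vector tangent to a leaf is a value of a locally defined vector field that is everywhere tangent to the leaves. A form is \emph{$\cl F$-basic} if \eqref{eq:basic} holds for all such vector fields.
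\end{definition}

Write $L_x$ for the leaf through $x$, and $\fk X_c(\cl F)$ for the compactly supported vector fields on $M$ that are tangent to the leaves. Using cutoff functions, we see that each vector in $T_xL_x$ is the value of a member of $\fk X_c(\cl F)$, and that it suffices to test \eqref{eq:basic} on $\fk X_c(\cl F)$.

A field $X\in\fk X_c(\cl F)$ is complete, and its flow preserves each leaf. Indeed, $X$ restricts to a vector field on each leaf, so the set of times that an integral curve spends in a given leaf is open, and these sets partition $\RR$.

The next lemma is a standard part of the theory of Stefan \cite{St} and Sussmann \cite{Su}. We prove it in the form we need. Given fields $X_1,X_2,\ldots$ with flows $\Phi^1,\Phi^2,\ldots$, a finite sequence $I=(i_1,\ldots,i_n)$, and $\tau\in\RR^n$, put
\begin{equation*}
  \Phi^I_\tau:=\Phi^{i_1}_{\tau_1}\circ\cdots\circ\Phi^{i_n}_{\tau_n}.
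\end{equation*}

\begin{lemma}\label{lem:generators}
There is a sequence $X_1,X_2,\ldots$ in $\fk X_c(\cl F)$ whose values span $T_xL_x$ at every $x\in M$. For any such sequence, $x$ and $y$ share a leaf if and only if $y=\Phi^I_\tau(x)$ for some $I$ and $\tau$.
\end{lemma}

\begin{proof}
Let $M_{=k}$ be the union of the $k$-dimensional leaves. For $x\in M_{=k}$, choose $k$ members of $\fk X_c(\cl F)$ that are independent at $x$. They are independent on a neighbourhood $V$ of $x$, so they span $T_yL_y$ at each $y\in V\cap M_{=k}$. Countably many such $V$ cover $M_{=k}$. Collecting the chosen fields over all $k$ gives the sequence.

The condition that $y=\Phi^I_\tau(x)$ for some $I$ and $\tau$ is an equivalence relation, and each class lies in a leaf. Given $x$, choose $I$ so that the corresponding fields form a basis of $T_xL_x$. The map $\tau\mapsto\Phi^I_\tau(x)$ is smooth into $L_x$, and its derivative at $0$ is invertible. So the classes are open in the leaves, which are connected.
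\end{proof}

\begin{lemma}\label{lem:flow}
Let $X$ be a complete vector field with flow $\Phi:\RR\times M\to M$. A form $\alpha$ satisfies \eqref{eq:basic} for $X$ if and only if $\Phi^*\alpha=\pr_2^*\alpha$.
\end{lemma}

\begin{proof}
A form on $\RR\times M$ is determined by its contraction with $\partial/\partial\tau$ and its pullbacks to the slices $\{\tau\}\times M$. For $\Phi^*\alpha$ these are $\Phi^*(\iota_X\alpha)$ and $\Phi_\tau^*\alpha$. For $\pr_2^*\alpha$ they are $0$ and $\alpha$. So the two forms agree exactly when $\iota_X\alpha=0$ and $\alpha$ is invariant under the flow.
\end{proof}

\section{Lie Groupoids}\label{sec:groupoids}

We use the conventions of \cite{M}: the arrow space of a Lie groupoid $\cl G\rra M$ need be neither Hausdorff nor second-countable, and the source map $s$ is a submersion with Hausdorff fibers. Let $\pi:M\to M/\cl G$ be the map to the orbit space, and let $\cplx{b}{M,\cl G}$ be the complex of forms with $s^*\alpha=t^*\alpha$. For the action groupoid $G\ltimes M$ of a Lie group, these are the invariant, horizontal forms \cite[Lemma 3.3]{W13}.

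The target map makes each source-fiber a principal bundle over an orbit, and orbits are immersed submanifolds \cite[Theorem 5.4]{MM}. In particular, \emph{the restriction of $t$ to each source-fiber has constant rank}.

\begin{definition}\label{def:countable}
A Lie groupoid $\cl G\rra M$ is \emph{of countable type} if, for any plots $P,Q:U\to M$ with $\pi\circ P=\pi\circ Q$, there are a dense open set $U'\subseteq U$ and a second-countable open set $W\subseteq\cl G$ that contains an arrow from $P(r)$ to $Q(r)$ for every $r\in U'$.
\end{definition}

\begin{proposition}\label{prop:countable}
The following Lie groupoids are of countable type.
\begin{enumerate}[label=(\alph*)]
\item Second-countable groupoids. These include proper groupoids, source-connected groupoids, and action groupoids of Lie groups with countably many components.
\item \'Etale groupoids whose pseudogroup of maps $t\circ\sigma$, for local bisections $\sigma$, is countably generated.
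\item Action groupoids $G\ltimes M$ with this property: whenever $\pi\circ P=\pi\circ Q$, each point of $U$ has a neighbourhood on which $Q(r)\in G^\circ g\cdot P(r)$ for a single $g\in G$. Here $G^\circ$ is the identity component.
\end{enumerate}
\end{proposition}

The subduction condition of \cite{L} implies the property in (c), since $G/G^\circ$ is discrete.

\begin{proof}
Let $V\subseteq\cl G$ be a second-countable open set containing the units. Such sets exist, because countably many charts cover the units. The subgroupoid $\langle V\rangle$ generated by $V$ is open and second-countable. Indeed, the set of $n$-fold products of elements of $V\cup V^{-1}$ is the image of a second-countable space of composable tuples under multiplication, which is continuous and open.

(a) Take $W=\cl G$. A proper groupoid is a countable union of compact sets, so it is second-countable. So is $G\times M$ when $G$ has countably many components. Finally, the cosets $\langle V\rangle g$ partition each source-fiber into open sets, so a source-connected groupoid equals $\langle V\rangle$.

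(b) Each generator is locally of the form $t\circ\sigma$, and countably many bisections $\sigma$ suffice for all the generators. Their images are open and second-countable, so we may assume that $V$ contains them. Then $W=\langle V\rangle$ has the same orbits as $\cl G$.

(c) Cover $U$ by countably many such neighbourhoods, with elements $g_i$, and take $W=\bigcup_i G^\circ g_i\times M$.
\end{proof}

\section{Basic de Rham complexes}\label{sec:basic}

\subsection{Basic forms and correspondences}

Here we prove \ref{item:C}, and then deduce \ref{item:A} and \ref{item:B}.

\begin{definition}
A \emph{correspondence} on $M$ is a pair of smooth maps $s,t:W\to M$, where $W$ is a second-countable manifold. We write $\sim_W$ for the equivalence relation generated by $s(w)\sim_W t(w)$, and $M/W$ for the quotient. A form $\alpha$ on $M$ is \emph{$W$-basic} if $s^*\alpha=t^*\alpha$, and $\cplx{b}{M,W}$ is the complex of such forms.
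\end{definition}

No condition is placed on the ranks of $s$ and $t$. The plan is to form the set $Z$ of all chains in $W$ that join $P(r)$ to $Q(r)$ for some $r$. This set need not be a manifold, but it has Zariski tangent spaces $T_zZ$ (Definition \ref{def:zariski}), and on them the pullbacks of $P^*\alpha$ and $Q^*\alpha$ agree. Sard's theorem then shows that these tangent spaces project onto $T_rU$ for almost every $r$.

\begin{proposition}\label{prop:main}
Let $s,t:W\to M$ be a correspondence, and let $P,Q:U\to M$ be plots with $P(r)\sim_W Q(r)$ for all $r\in U$. Then $P^*\alpha=Q^*\alpha$ for every $W$-basic form $\alpha$.
\end{proposition}

\begin{proof}
Add to $W$ a second copy of $W$ on which $s$ and $t$ are exchanged, and a copy of $M$ on which $s=t=\id$. This changes neither $\sim_W$ nor the basic forms. For $n\geq1$, let $Z_n\subseteq U\times W^n$ be the set of points $(r,w_1,\ldots,w_n)$ satisfying
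\begin{equation}\label{eq:chain}
  P(r)=s(w_1),\qquad t(w_i)=s(w_{i+1})\quad(1\leq i<n),\qquad t(w_n)=Q(r).
\end{equation}
Let $p$ and $q_1,\ldots,q_n$ be the projections of $U\times W^n$ to its factors. By hypothesis, $U=\bigcup_n p(Z_n)$. By Proposition \ref{prop:sard}, each set
\begin{equation*}
  C_n:=\{p(z)\mid z\in Z_n,\ dp_z(T_zZ_n)\neq T_{p(z)}U\}
\end{equation*}
has measure zero. Hence $U\smallsetminus\bigcup_nC_n$ is dense in $U$.

Fix $r$ in this dense set, and choose $n$ and $z\in Z_n$ with $p(z)=r$. Each equation in \eqref{eq:chain} says that two smooth maps $U\times W^n\to M$ agree on $Z_n$. By Lemma \ref{lem:agree}, their pullbacks of $\alpha$ agree on $T_zZ_n$. Using these equalities and $s^*\alpha=t^*\alpha$ in turn, we get
\begin{equation*}
  p^*P^*\alpha=q_1^*s^*\alpha=q_1^*t^*\alpha=q_2^*s^*\alpha=\cdots=q_n^*t^*\alpha=p^*Q^*\alpha
  \qquad\text{on }T_zZ_n.
\end{equation*}
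Since $r\notin C_n$, the map $dp_z$ takes $T_zZ_n$ onto $T_rU$. Therefore $(P^*\alpha)_r=(Q^*\alpha)_r$. By continuity, this holds for all $r\in U$.
\end{proof}

\begin{theorem}\label{thm:correspondence}
For every correspondence $s,t:W\to M$, the pullback $\pi^*:\cplx{}{M/W}\to\cplx{b}{M,W}$ is an isomorphism.
\end{theorem}

\begin{proof}
Because $\pi\circ s=\pi\circ t$, pullbacks by $\pi$ are $W$-basic. The map is injective by Proposition \ref{prop:criterion}, and surjective by Propositions \ref{prop:criterion} and \ref{prop:main}.
\end{proof}

\begin{corollary}
Let $(M_i)$ be a diagram of Hausdorff, second-countable manifolds with countably many objects and maps, and take its colimit in diffeological spaces. Then
\begin{equation*}
  \cplx{}{\colim_i M_i}\cong\lim_i\cplx{}{M_i}.
\end{equation*}
\end{corollary}

\begin{proof}
Let $M=\bigsqcup_iM_i$. Let $W$ have one copy of $M_i$ for each map $f:M_i\to M_j$ of the diagram, and on this copy put $s=\id$ and $t=f$. The colimit is $M/W$, and the limit is $\cplx{b}{M,W}$.
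\end{proof}

We come to our results \ref{item:A} and \ref{item:B}.

\begin{theorem}\label{thm:foliation}
For every singular foliation $(M,\cl F)$, the pullback
\begin{equation*}
  \pi^*:\cplx{}{M/\cl F}\to\cplx{b}{M,\cl F}
\end{equation*}
is an isomorphism of differential graded algebras.
\end{theorem}

\begin{proof}
The map $\pi^*$ is injective by Proposition \ref{prop:criterion}. The flow $\Phi$ of any member of $\fk X_c(\cl F)$ satisfies $\pi\circ\Phi=\pi\circ\pr_2$, so pullbacks by $\pi$ are $\cl F$-basic by Lemma \ref{lem:flow}.

Take $X_1,X_2,\ldots$ from Lemma \ref{lem:generators}, and define a correspondence by
\begin{equation*}
  W:=\mathbb N\times\RR\times M,\qquad s(i,\tau,x):=x,\qquad t(i,\tau,x):=\Phi^i_\tau(x).
\end{equation*}
By that lemma, $M/W=M/\cl F$. An $\cl F$-basic form is $W$-basic by Lemma \ref{lem:flow}, so it descends by Theorem \ref{thm:correspondence}.
\end{proof}

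In particular, the basic cohomology of a singular foliation depends only on its diffeological leaf space.

\begin{theorem}\label{thm:groupoid}
If $\cl G\rra M$ is a Lie groupoid of countable type, then $\pi^*:\cplx{}{M/\cl G}\to\cplx{b}{M,\cl G}$ is an isomorphism of differential graded algebras.
\end{theorem}

\begin{proof}
As before, $\pi^*$ is injective and takes values in basic forms. Let $\alpha$ be basic, and let $P,Q:U\to M$ be plots with $\pi\circ P=\pi\circ Q$. Take $U'$ and $W$ from Definition \ref{def:countable}. Proposition \ref{prop:main}, applied to $s,t:W\to M$, gives $P^*\alpha=Q^*\alpha$ on $U'$, and hence on $U$. So $\alpha$ descends by Proposition \ref{prop:criterion}.
\end{proof}

\subsection{Subspaces of the leaf space}

We now prove \ref{item:D}. A diffeological form on a subset of $M$ is not assumed to extend to $M$, and we can only evaluate it on plots. So first-order information is no longer enough, and we need to lift the pair $(P,Q)$ to a smooth family of arrows.

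Let $s,t:W\to M$ be a correspondence in which $s$ is a submersion. Call $w\in W$ \emph{clean} if the restriction of $t$ to the fiber $s^{-1}(s(w))$ has constant rank near $w$. Put
\begin{equation*}
  R:=\{(s(w),t(w))\mid w\text{ is clean}\}\subseteq M\times M.
\end{equation*}
The rank is free to jump from one fiber to the next.

\begin{lemma}\label{lem:cover}
There are countably many embedded submanifolds $R_j\subseteq M\times M$, compact sets $K_j\subseteq R_j$, and smooth maps $\sigma_j:R_j\to W$, such that $(s,t)\circ\sigma_j$ is the inclusion of $R_j$, and $R\subseteq\bigcup_jK_j$.
\end{lemma}

\begin{proof}
Cover $W$ by countably many charts $V\times B$, with $V\subseteq M$ and $B\subseteq\RR^n$ open, in which $s(x,b)=x$. Fix one of these charts, a subset $A\subseteq\{1,\ldots,n\}$ with complement $A'$, and a point $q\in\QQ^{A'}$. Let $N$ be the set of $(x,b)\in V\times B$ such that
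\begin{itemize}
\item $b_i=q_i$ for $i\in A'$, and
\item the vectors $\partial t/\partial b_i$, for $i\in A$, are linearly independent at $(x,b)$.
\end{itemize}
This is an open subset of a coordinate slice, and $(s,t)|_N$ is an immersion. So $N$ is a countable union of compact sets, each contained in an open subset of $N$ on which $(s,t)$ is an embedding. There are only countably many sets $N$ in all. Let the $K_j$ and $R_j$ be the images of these compact and open sets, and let the $\sigma_j$ be the inverses of the embeddings.

It remains to show that the sets $(s,t)(N)$ cover $R$. Let $w$ be clean, write $w=(x,b)$ in one of the charts, and put $y=t(w)$. Let $k$ be the rank of $t(x,\cdot)$ near $b$. Choose $A$ of size $k$ so that the $\partial t/\partial b_i$, for $i\in A$, are independent at $w$. By the constant rank theorem, the level set
\begin{equation*}
  Y:=\{b'\in B\mid t(x,b')=y\}
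\end{equation*}
is a submanifold of dimension $n-k$ near $b$. Its tangent space at $b$ is the kernel of the derivative of $t(x,\cdot)$, which meets $\RR^A$ only in $0$. Thus the projection $Y\to\RR^{A'}$ is a local diffeomorphism at $b$. It follows that there are points $b'\in Y$, arbitrarily close to $b$, whose $A'$-coordinates are rational. If $b'$ is close enough, the chosen partial derivatives are still independent at $(x,b')$. Then $(x,b')$ lies in one of the sets $N$, and $(s,t)(x,b')=(x,y)$.
\end{proof}

\begin{lemma}\label{lem:baire}
Let $P,Q:U\to M$ be plots with $(P(r),Q(r))\in R$ for all $r$. Then there are a dense open set $U_0\subseteq U$ and a smooth map $g:U_0\to W$ with $s\circ g=P$ and $t\circ g=Q$ on $U_0$.
\end{lemma}

\begin{proof}
Index the sets of Lemma \ref{lem:cover} by positive integers. The closed sets $C_j:=(P,Q)^{-1}(K_j)$ cover $U$. The sets
\begin{equation*}
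  U_j:=\inter(C_j)\smallsetminus\bigcup_{i<j}C_i
\end{equation*}
are open and pairwise disjoint. Let $O\subseteq U$ be open and non-empty. By the Baire category theorem, some $\inter(C_j)$ meets $O$. For the least such $j$, the sets $C_i\cap O$ with $i<j$ are nowhere dense, so $U_j$ meets $O$. Hence $U_0:=\bigcup_jU_j$ is dense. On $U_j$, the map $(P,Q)$ is smooth into the embedded submanifold $R_j$, and we set $g:=\sigma_j\circ(P,Q)$ there.
\end{proof}

\begin{theorem}\label{thm:lifting}\
\begin{enumerate}[label=(\alph*)]
\item Let $\cl F$ be a singular foliation, with $X_1,X_2,\ldots$ as in Lemma \ref{lem:generators}, and let $P,Q:U\to M$ be plots with $\pi\circ P=\pi\circ Q$. There is a dense open subset of $U$ on which, locally,
\begin{equation*}
  Q(r)=\Phi^I_{\tau(r)}(P(r))
\end{equation*}
for a fixed sequence $I$ and a smooth map $\tau$.
\item A Lie groupoid $\cl G\rra M$ is of countable type if and only if, for all plots $P,Q:U\to M$ with $\pi\circ P=\pi\circ Q$, there are a dense open set $U_0\subseteq U$ and a smooth map $g:U_0\to\cl G$ with $s\circ g=P$ and $t\circ g=Q$ on $U_0$.
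\end{enumerate}
\end{theorem}

\begin{proof}
(a) Let $W$ be the disjoint union, over all finite sequences $I$, of the manifolds $\RR^{|I|}\times M$. Put $s(\tau,x)=x$ and $t(\tau,x)=\Phi^I_\tau(x)$. By Lemma \ref{lem:baire}, it is enough to show that $(x,y)\in R$ whenever $x$ and $y$ lie in the same leaf $L$.

Write $y=\Phi^I_{\tau_0}(x)$, and choose a finite sequence $J$ whose fields span $T_yL$. The map
\begin{equation*}
  (\tau',\tau)\mapsto\Phi^J_{\tau'}\circ\Phi^I_\tau(x)
\end{equation*}
takes $(0,\tau_0)$ to $y$. Its rank is at least $\dim L$ at that point, and therefore nearby. It is a smooth map into $L$, so its rank is nowhere larger than $\dim L$. Thus $((0,\tau_0),x)$ is a clean point in the piece of $W$ indexed by the concatenation of $J$ and $I$.

(b) Suppose $\cl G$ is of countable type, and take $U'$ and $W$ from Definition \ref{def:countable}. Since $t$ has constant rank on source-fibers, every point of $W$ is clean. Now apply Lemma \ref{lem:baire} on $U'$. Conversely, if $g$ exists, then $g(U_0)$ is a countable union of compact sets. So it is covered by countably many charts of $\cl G$, whose union serves as $W$.
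\end{proof}

The complement of the dense open set can be any closed nowhere dense set (Example \ref{ex:bad}).

\begin{definition}
Let $S\subseteq M$ be a union of leaves of $\cl F$. A form $\alpha\in\cplx{}{S}$ is \emph{basic} if $\Phi^*\alpha=\pr_2^*\alpha$ on $\RR\times S$, for the flow $\Phi$ of every member of $\fk X_c(\cl F)$. If instead $S$ is a union of orbits of $\cl G$, then $\alpha$ is \emph{basic} if $s^*\alpha=t^*\alpha$ on the subset $s^{-1}(S)$ of $\cl G$. In both cases we write $\cplx{b}{S}$ for the complex of basic forms.
\end{definition}

For $S=M$ this agrees with the earlier definitions, by Lemma \ref{lem:flow}.

\begin{theorem}\label{thm:subspace}
Let $S\subseteq M$ be any union of leaves of a singular foliation, or any union of orbits of a Lie groupoid of countable type. Then $\pi^*:\cplx{}{\pi(S)}\to\cplx{b}{S}$ is an isomorphism.
\end{theorem}

\begin{proof}
As before, $\pi^*$ is injective and takes values in basic forms. Let $\alpha\in\cplx{b}{S}$, and let $P,Q:U\to S$ be plots with $\pi\circ P=\pi\circ Q$. By Proposition \ref{prop:criterion} and continuity, it suffices to show that the ordinary forms $P^*\alpha$ and $Q^*\alpha$ agree on a dense subset of $U$.

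For a groupoid, the map $g$ of Theorem \ref{thm:lifting}(b) is a plot of $s^{-1}(S)$. So on $U_0$ we have $P^*\alpha=g^*s^*\alpha=g^*t^*\alpha=Q^*\alpha$.

For a foliation, restrict to an open set on which $Q(r)=\Phi^I_{\tau(r)}(P(r))$, with $I=(i_1,\ldots,i_n)$. Define plots of $S$ by $P_{n+1}:=P$ and $P_j:=\Phi^{i_j}\circ(\tau_j,P_{j+1})$, so that $P_1=Q$. Evaluating $(\Phi^{i_j})^*\alpha=\pr_2^*\alpha$ on the plot $(\tau_j,P_{j+1})$ of $\RR\times S$ gives $P_j^*\alpha=P_{j+1}^*\alpha$. Hence $Q^*\alpha=P^*\alpha$ on this open set. By Theorem \ref{thm:lifting}(a), the union of such open sets is dense.
\end{proof}

Theorems \ref{thm:lifting} and \ref{thm:subspace} do not extend to arbitrary correspondences (Example \ref{ex:weierstrass}), so neither of our two methods replaces the other. We end with the application to reduction.

\begin{corollary}\label{cor:reduction}
Let a Lie group $G$ with countably many components act on $M$, and write $\xi_M$ for the vector field generated by $\xi\in\fk g$.
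\begin{enumerate}[label=(\alph*)]
\item Let $S\subseteq M$ be an invariant subset, and let $\alpha$ be an invariant form on $M$ with $(\iota_{\xi_M}\alpha)|_S=0$ for all $\xi\in\fk g$. Then $\alpha|_S$ is the pullback of a unique form on $S/G$.
\item Suppose the action preserves a symplectic form $\omega$ and has an equivariant moment map $\mu:M\to\fk g^*$. For every $\lambda\in\fk g^*$, with stabilizer $G_\lambda$, there is a unique $2$-form on $\mu^{-1}(\lambda)/G_\lambda$ whose pullback is $\omega|_{\mu^{-1}(\lambda)}$. This form is closed.
\end{enumerate}
\end{corollary}

\begin{proof}
(a) By Theorem \ref{thm:subspace}, we must show that $(g\cdot P)^*\alpha=P^*\alpha$ for each plot $(g,P):U\to G\times S$. Define $F:G\times U\to S$ by $F(h,r)=h\cdot P(r)$. The right-invariant vector field on $G$ determined by $\xi$ is $F$-related to $\xi_M$, so its contraction with $F^*\alpha$ is $F^*(\iota_{\xi_M}\alpha)=0$. By invariance, the pullback of $F^*\alpha$ to each slice $\{h\}\times U$ is $P^*\alpha$. Thus $F^*\alpha=\pr_2^*P^*\alpha$. Now pull back by $r\mapsto(g(r),r)$.

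(b) The closed subgroup $G_\lambda$ is second-countable and preserves $S=\mu^{-1}(\lambda)$. Up to sign, $\iota_{\xi_M}\omega$ is $d\langle\mu,\xi\rangle$, which vanishes on every plot of $S$. So (a) applies to $G_\lambda$. The resulting form is closed because $\pi^*$ is injective and commutes with $d$.
\end{proof}

Part (a) also gives the reduced $1$-form sought in \cite{BWZ} for prequantum spaces. There $\alpha$ is an invariant contact form, and $S$ is the common zero set of the functions $\iota_{\xi_M}\alpha$.

\appendix

\section{Sard's theorem for arbitrary subsets}\label{sec:sard}

Let $N$ be a second-countable manifold, and let $Z\subseteq N$ be any subset.

\begin{definition}\label{def:zariski}
The \emph{Zariski tangent space} $T_zZ\subseteq T_zN$ at $z\in Z$ is the intersection of the kernels of $df_z$, over all smooth functions $f$ that are defined on an open neighbourhood $V$ of $z$ and vanish on $Z\cap V$.
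\end{definition}

\begin{lemma}\label{lem:agree}
If two smooth maps $F,F':N\to M$ agree on $Z$, then $dF_z$ and $dF'_z$ agree on $T_zZ$ for each $z\in Z$. Hence so do $(F^*\alpha)_z$ and $(F'^*\alpha)_z$, for each form $\alpha$ on $M$.
\end{lemma}

\begin{proof}
If the $x^i$ are coordinates near $F(z)=F'(z)$, then the functions $x^i\circ F-x^i\circ F'$ are defined near $z$ and vanish on $Z$.
\end{proof}

Sard's theorem \cite{Sa} states that, for a smooth map from a second-countable manifold to $\RR^m$, the set of points where the differential is not surjective has image of measure zero. We combine it with a standard fact about subcartesian spaces (see \cite{LSW}): near $z$, the set $Z$ lies in a submanifold whose tangent space at $z$ is $T_zZ$.

\begin{proposition}\label{prop:sard}
For every smooth map $p:N\to\RR^m$, the set
\begin{equation*}
  \{p(z)\mid z\in Z,\ dp_z(T_zZ)\neq\RR^m\}
\end{equation*}
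has measure zero.
\end{proposition}

\begin{proof}
Since $N$ is covered by countably many charts, we may assume it is an open subset of $\RR^n$. It suffices to treat each set $Z^{(d)}:=\{z\in Z\mid\dim T_zZ=d\}$ separately.

Let $z\in Z^{(d)}$. There are functions $f_1,\ldots,f_{n-d}$ on a neighbourhood $V$ of $z$ that vanish on $Z\cap V$ and have independent differentials at $z$. Shrink $V$ so that the differentials are independent throughout. The common zero set $Y\subseteq V$ of the $f_i$ is then a $d$-dimensional submanifold containing $Z\cap V$. For every $z'\in Z^{(d)}\cap V$ we have $T_{z'}Z\subseteq T_{z'}Y$, and both spaces have dimension $d$, so they are equal. Therefore, if $dp_{z'}(T_{z'}Z)\neq\RR^m$, then $p(z')$ is a critical value of $p|_Y$. These values form a set of measure zero by Sard's theorem. Countably many such neighbourhoods $V$ cover $Z^{(d)}$, which finishes the proof.
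\end{proof}

\section{Counterexamples}\label{sec:examples}

The first example uses an uncountable family of smooth functions with only countably many germs at each point. Such families are reminiscent of Wetzel's problem on analytic functions \cite{E}.

\begin{example}\label{ex:fibers}
\emph{There is an \'etale Lie groupoid over $\RR^3$ that has countable source-fibers and does not have property (P).}

Fix a smooth function $\chi$ that equals $1$ on $[-2,2]$ and vanishes outside $[-3,3]$. For $a\in\RR$ and $n\geq0$, let $a_n:=2^{-n^2}\lfloor2^{n^2}a\rfloor$, so that $a_n\in\QQ$ and $0\leq a-a_n<2^{-n^2}$. Define
\begin{equation*}
  h_a(x):=x-a_0-\sum_{n\geq1}(a_n-a_{n-1})\,\chi\bigl(2^n(x-a_n)\bigr).
\end{equation*}
For fixed $k$, the $k$-th derivative of the $n$-th term is $O(2^{kn-(n-1)^2})$ uniformly in $x$, so $h_a$ is smooth. Since $|2^n(a-a_n)|\leq1$, each cutoff factor equals $1$ near $a$. The sum telescopes at $x=a$, and
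\begin{equation*}
  h_a(a)=0,\qquad h_a'(a)=1.
\end{equation*}
The $n$-th term vanishes where $|x-a|>4\cdot2^{-n}$. So near any $x\neq a$, the series reduces to a finite sum, and $h_a$ is determined there by finitely many rational numbers. Thus at each fixed $x$, the functions $h_a$ have only countably many germs. The same is then true of the additive group $H\subseteq C^\infty(\RR)$ that they generate.

Let $H$ act on $\RR^3$ by
\begin{equation*}
  h\cdot(x,y,z):=(x,\;y+h'(x),\;z+h(x)).
\end{equation*}
The germs of these diffeomorphisms form an \'etale Lie groupoid with countable source-fibers. The form $\alpha=dz-y\,dx$ is $H$-invariant, so it is basic. The plots $P(r)=(r,0,0)$ and $Q(r)=(r,1,0)$ satisfy $Q(r)=h_r\cdot P(r)$, but $P^*\alpha=0$ and $Q^*\alpha=-dr$. So $\alpha$ does not descend. The same computation shows that (P) fails for the action of the discrete group $H$, all of whose orbits are countable.
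\end{example}

\begin{example}\label{ex:base}
\emph{Property (P) can fail for a regular foliation, with weakly-embedded leaves, of a connected Hausdorff manifold that is not second-countable.}

We use a gluing of Pr\"ufer type, as in Milnor's example of a foliation with a single leaf \cite{Mi}. Keep $H$, $\alpha$, $P$, and $Q$ from Example \ref{ex:fibers}, and choose an injection $c:H\to\RR$. For each $h\in H$, take a copy $E_h$ of $\RR^2\times\RR^3$, with points $(u,v,p)$. Identify its subset $\{u\neq0\}$ with $O:=(\RR\smallsetminus\{0\})\times\RR\times\RR^3$ by
\begin{equation*}
  (u,v,p)\mapsto
  \begin{cases}
    (u,\;c(h)+uv,\;p)&\text{if }u<0,\\
    (u,\;c(h)+uv,\;h\cdot p)&\text{if }u>0.
  \end{cases}
\end{equation*}
The union of the $E_h$ is a connected manifold $M$. The functions $c(h)+uv$ define one smooth function on $M$, and it separates any two points that do not lie in a common $E_h$. So $M$ is Hausdorff.

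The planes on which $p$ is constant define a regular foliation. Two points of $O$ share a leaf exactly when their $\RR^3$-components share an $H$-orbit. Each leaf therefore meets each $E_h$ in countably many planes, and so is weakly-embedded. The pullbacks of $\alpha$ by the projections $E_h\to\RR^3$ glue to a basic form. The plots $(-1,0,P)$ and $(-1,0,Q)$ of $O$ show that it does not descend.
\end{example}

\begin{remark}
Countable type is equivalent to the lifting property in Theorem \ref{thm:lifting}(b), but it is not necessary for (P). Let the affine group of the line, made discrete, act on $\RR$. The orbit space is a point and the only basic forms are the constants, so (P) holds. The plots $P(r)=0$ and $Q(r)=r$ have no lift on any interval.
\end{remark}

\begin{example}\label{ex:bad}
Let $K\subseteq\RR^m$ be closed and nowhere dense, and let $f$ be a smooth function with zero set $K$. Let $\RR$ act on $\RR^m\times\RR$ by $\tau\cdot(x,y)=(x,y+\tau f(x)^2)$. The plots $P(x)=(x,0)$ and $Q(x)=(x,f(x))$ have the same projection to the orbit space. Off $K$, the only lift is $\tau=1/f$, which is unbounded near every point of $K$. So the largest possible $U_0$ in Theorem \ref{thm:lifting}(b) is $\RR^m\smallsetminus K$.
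\end{example}

\begin{example}\label{ex:weierstrass}
Let $\Gamma\subseteq\RR^2$ be the graph of a continuous, nowhere differentiable function, and let $f$ be a smooth function with zero set $\Gamma$. Every plot of $\Gamma$ is locally constant. Define a correspondence on $M=\RR^2\times\{0,1\}$ by $W=\RR^2$ and
\begin{equation*}
  s(x,y)=(x,f(x,y),0),\qquad t(x,y)=(x,f(x,y),1).
\end{equation*}
The plots $P(r)=(r,0,0)$ and $Q(r)=(r,0,1)$ have the same projection to $M/W$. They lift to $W$ on no interval, since a lift would be a plot of $\Gamma$. The union $S$ of their images is a union of equivalence classes, with $s^{-1}(S)=t^{-1}(S)=\Gamma$. The $1$-form on $S$ that is $dx$ on one line and $0$ on the other pulls back to $0$ on $\Gamma$ under both $s$ and $t$, but it does not descend.
\end{example}

\end{document}
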